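\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\edfis}{\tilde{\mathbf{F}}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weighted empirical measures: a short proof]
{A short proof of the Laplace principle for weighted empirical
measures arising in importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

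\begin{abstract}
A short, self-contained proof is given of the Laplace principle of Hult
and Nyquist for the weighted empirical measures of importance sampling,
in the $\tau$-topology. One compactness argument bounds the Laplace
integrand, for all sample sizes at once, by a finite sum of exponentials
whose expectations are known exactly. This gives the upper bound, and the
lower bound is a change of measure. No earlier large deviation theorem is
used, the weights are not truncated, and the state space may be any
measurable space.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Stochastic simulation replaces a distribution that is hard to compute with
by a finite sample. In importance sampling the sample is drawn from a
second distribution, chosen to favor the region of interest, and each
point is weighted by a likelihood ratio. The output is a weighted empirical
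measure, from which probabilities, quantiles and risk measures are then
estimated. Hult and Nyquist \cite{HN} proposed to judge such an algorithm
by the large deviations of this measure. Their analysis rests on a Laplace
principle in the $\tau$-topology, valid when the weights have exponential
moments of every order. The aim of this paper is to prove that result
directly from elementary measure theory.

The proof in \cite{HN} follows the weak convergence approach of Dupuis and
Ellis \cite{DE}. It represents the Laplace integral as the value of a
control problem and proves tightness of the controlled measures. It then
strengthens weak convergence to $\tau$-convergence, and finally removes a
truncation of the weights.

The result can also be reached through Sanov's theorem. The version of
that theorem in the $\tau$-topology goes back to Groeneboom, Oosterhoff
and Ruymgaart \cite{GOR}; see also de Acosta \cite{deAcosta94},
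\cite[Theorem 6.2.10]{DZ}, and the simple proof by Csisz\'ar
\cite{Csiszar}. It covers bounded weights. For unbounded weights one can
add an exponential approximation argument, as developed in \cite{ES98}, or
appeal to the theorem of Eichelsbacher and Schmock \cite{ES02}, which
gives Sanov's theorem in topologies generated by unbounded functions and
is the closest earlier result. The role of exponential moments in such
extensions is studied in \cite{LN, Schied}. The contraction principle and
Varadhan's lemma then lead to the Laplace principle. When written out,
this route consists of a finite-dimensional large deviation estimate, a
passage to the $\tau$-topology, an extension to unbounded functions, and a
conversion of bounds for sets into bounds for integrals.

The contribution of this paper is to replace these four steps by one,
Lemma \ref{lem:finite}. It says that finitely many exponentials of linear
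functionals dominate the Laplace integrand on the whole space. There is no
exceptional set to estimate, and the upper bound follows on taking
expectations. Unbounded weights need no separate treatment, since they are
among the test functions from the start. The tools used are Jensen's
inequality, the weak law of large numbers, monotone and dominated
convergence, and the theorems of Radon--Nikodym and Tychonoff.

The ideas combined here are classical. Reducing to finitely many
exponential bounds is the usual way to prove an upper bound for
\emph{compact} sets; see \cite{deAcosta85}, \cite[Theorem 4.5.3]{DZ} and
the minimax lemma in \cite[Appendix 2]{KL}. Embedding measures in a product
space, and recovering countable additivity from an entropy bound, is
familiar from \cite{Csiszar, deAcosta94} and \cite[Section 6.2]{DZ}. Lemma
\ref{lem:rep} joins the Daniell--Stone argument to one half of the
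Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, and the lower bound is
Cram\'er's change of measure. The simplification comes from applying
compactness to the Laplace integrand itself, with the value of the exponent
as one more coordinate of the product space.

The paper is organized as follows. Section \ref{sec:background} fixes the
notation and explains the idea. The Laplace principle is stated in Section
\ref{sec:main}, and Section \ref{sec:applications} records what it says
about error probabilities. The complete proof is in Section
\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and motivation}\label{sec:background}

Let $(\calX,\calB)$ be a measurable space. Write $\M$ for the finite
non-negative measures on it, $\M_1$ for the probability measures, and
$\nu(g)$ for $\int g\,d\nu$.

\subsection{Importance sampling}
Fix a target distribution $F\in\M_1$, a sampling distribution
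$\tilde F\in\M_1$, and an $F$-integrable importance function
$f:\calX\to[0,\infty)$. Assume that $F\ll\tilde F$ on $\{f>0\}$. The weight
function $w:\calX\to[0,\infty)$ is a version of $dF/d\tilde F$ on that set
and is zero elsewhere. Under $\Pt$, with expectation $\Et$, let
$\tilde X_1,\tilde X_2,\dots$ be independent with distribution $\tilde F$.
The empirical measure and the weighted empirical measure are
\[
 \edfis_n=\frac1n\sum_{k=1}^n\delta_{\tilde X_k},
 \qquad
 \edfis_n^{wf}=\frac1n\sum_{k=1}^n
 w(\tilde X_k)f(\tilde X_k)\,\delta_{\tilde X_k}.
\]

\subsection{Exponential bounds}
For a measurable $g:\calX\to\R$ put $\kappa(g)=\log\tilde F(e^g)$. If
$\kappa(g)$ is finite, then independence gives
\begin{equation}\label{eq:mean-one}
 \Et\bigl[e^{n(\edfis_n(g)-\kappa(g))}\bigr]=1,\qquad n\ge1 .
\end{equation}
Thus a random variable dominated by $e^{-nc}$ times a sum of $N$ of these
exponentials has expectation at most $Ne^{-nc}$. We shall show that the
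Laplace integrand is dominated in this way for every $c$ below the optimal
rate, with $N$ independent of $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Laplace principle for weighted empirical measures}
\label{sec:main}

The $\tau$-topology on $\M$ and the $\sigma$-field $\calF_\M$ are those
generated by the maps $\nu\mapsto\nu(g)$, for $g$ bounded and measurable.
Let
\[
 \Gamma=\{G\in\M_1: G(wf)<\infty\},
\]
and for $G\in\Gamma$ let $\Psi(G)\in\M$ be the measure with density $wf$
with respect to $G$. Then $\edfis_n\in\Gamma$ and
$\edfis_n^{wf}=\Psi(\edfis_n)$. The relative entropy $\re(G\mid\tilde F)$
equals $G(\log\rho)$ if $G$ has a density $\rho$ with respect to
$\tilde F$, and $\infty$ otherwise. With $\inf\emptyset=\infty$, the rate
function is
\begin{equation}\label{eq:rate}
 I(\nu)=\inf\{\re(G\mid\tilde F): G\in\Gamma,\ \Psi(G)=\nu\},
 \qquad \nu\in\M .
\end{equation}
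Its level sets are treated in Proposition \ref{prop:level}.

\begin{theorem}[Laplace principle]\label{thm:Laplace}
Suppose that
\begin{equation}\label{eq:moments}
 \int e^{\alpha wf}\,d\tilde F<\infty\quad\text{for every }\alpha>0 .
\end{equation}
Let $h:\M\to\R$ be bounded and $\calF_\M$-measurable, and put
$m=\inf_{\nu\in\M}\{h(\nu)+I(\nu)\}$.
\begin{enumerate}
\item[(a)] If $h$ is $\tau$-upper semicontinuous, then
\[
 \liminf_{n\to\infty}\frac1n\log\Et\bigl[e^{-nh(\edfis_n^{wf})}\bigr]
 \ge -m .
\]
\item[(b)] If $h$ is $\tau$-lower semicontinuous, then for every $c<m$
there is an integer $N$ such that
\[
 \Et\bigl[e^{-nh(\edfis_n^{wf})}\bigr]\le Ne^{-nc}
 \quad\text{for all }n\ge1 .
\]
\end{enumerate}
In particular, if $h$ is $\tau$-continuous, then
\begin{equation}\label{eq:Laplace}
 \lim_{n\to\infty}\frac1n\log\Et\bigl[e^{-nh(\edfis_n^{wf})}\bigr]
 =-\inf_{\nu\in\M}\{h(\nu)+I(\nu)\}.
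\end{equation}
\end{theorem}

\begin{remark}
The limit \eqref{eq:Laplace} is \cite[Theorem 3.1]{HN}, and
\eqref{eq:moments} is condition (ii) there. That theorem also assumes that
$\calX$ is Polish and that a tightness condition (i) holds. Neither is
needed here. In \cite{HN} the infimum in \eqref{eq:rate} is restricted to
measures of finite entropy, which does not change its value.
\end{remark}

\begin{remark}\label{rem:nets}
Continuity of $h$ cannot be weakened to sequential continuity, which is why
the proof uses nets. Let $F=\tilde F$ be uniform on $[0,1]$, let $f=1$, and
let $h(\nu)=\min\{1,\sum_x\nu(\{x\})\}$. This function is measurable: the
sum equals $\lim_k\lim_j\sum_J\nu(J)\one\{\nu(J)\ge1/k\}$, where $J$ runs
through the $j$th dyadic partition. It is sequentially $\tau$-continuous,
because one countable set contains all the atoms of a sequence and of its
limit. Yet the left side of \eqref{eq:Laplace} is $-1$ and the right side
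is $0$. In the same example no sample path of $\edfis_n$ converges to $F$
in the $\tau$-topology. We therefore use the weak law of large numbers in
place of the almost sure statement in \cite[Proposition 5.2]{HN}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications in performance analysis}\label{sec:applications}

Let $A\in\calF_\M$ be a set of unacceptable outputs of the algorithm, and
write $I(A)=\inf_{\nu\in A}I(\nu)$. An example on the real line is the
$\tau$-closed set $\{\nu:\nu((q,\infty))\ge\alpha\}$, which arises in
quantile estimation. For $M>0$ the function $h=M\one_{A^c}$ satisfies
\[
 \Pt(\edfis_n^{wf}\in A)\le\Et\bigl[e^{-nh(\edfis_n^{wf})}\bigr]
 \le\Pt(\edfis_n^{wf}\in A)+e^{-nM},
\]
and $\min\{M,I(A)\}\le m\le I(A)$.

Suppose that \eqref{eq:moments} holds, that $A$ is closed, and that
$0<c<I(A)$. Part (b) of Theorem \ref{thm:Laplace}, with $M>c$, gives
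$\Pt(\edfis_n^{wf}\in A)\le Ne^{-nc}$ for all $n$. The error probability
is therefore at most $\delta$ once $n\ge c^{-1}\log(N/\delta)$. The
constant $N$ comes from compactness and is not explicit in general. If
instead $A$ is open and $I(A)<\infty$, then part (a), with $M>I(A)$, gives
$\liminf_n n^{-1}\log\Pt(\edfis_n^{wf}\in A)\ge-I(A)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:Laplace}}\label{sec:proof}

The proof has three steps.
\begin{enumerate}
\item Positive linear functionals dominated by $\kappa$ plus a constant are
represented by measures of bounded entropy.
\item The lower bound is obtained by a change of measure.
\item The upper bound is obtained from the first step and Tychonoff's
theorem.
\end{enumerate}
Assume \eqref{eq:moments} throughout. Let $\calG$ be the vector space of
measurable functions $g:\calX\to\R$ such that $|g|\le C(1+wf)$ for some
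constant $C$. Each $g\in\calG$ is integrable under every $G\in\Gamma$, and
$\kappa(g)$ is finite by \eqref{eq:moments}. For bounded measurable $g$,
\begin{equation}\label{eq:Psi}
 \Psi(G)(g)=G(gwf)\qquad\text{and}\qquad gwf\in\calG .
\end{equation}
By the definition of $I$,
\begin{equation}\label{eq:m}
 m=\inf_{G\in\Gamma}\{h(\Psi(G))+\re(G\mid\tilde F)\}.
\end{equation}

\subsection{Representation lemma}

\begin{lemma}\label{lem:rep}
Let $b\in\R$, and let $\ell:\calG\to\R$ be a positive linear functional
with $\ell(1)=1$ and
\begin{equation}\label{eq:dominated}
 \ell(g)\le\kappa(g)+b,\qquad g\in\calG .
\end{equation}
Then there is $G\in\Gamma$ with $\re(G\mid\tilde F)\le b$ and
$\ell(g)=G(g)$ for all $g\in\calG$.
\end{lemma}

\begin{proof}
Let $g_1\ge g_2\ge\dots\ge0$ belong to $\calG$ and tend to zero
$\tilde F$-almost everywhere. For every $t>0$, dominated convergence gives
\[
 0\le t\,\ell(g_j)\le\kappa(tg_j)+b\longrightarrow b,
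 \qquad j\to\infty .
\]
Since $t$ is arbitrary, $\ell(g_j)\to0$.

Applied to indicators, this shows that $G(A)=\ell(\one_A)$ is countably
additive and vanishes on $\tilde F$-null sets. So $G$ is a probability
measure with a density $\rho$ with respect to $\tilde F$. Applied to
$g_j=g-s_j$, where $0\le g\in\calG$ and the simple functions $s_j\ge0$
increase to $g$, it shows that $\ell(g)=\lim_jG(s_j)=G(g)$. Hence
$G\in\Gamma$, and $\ell(g)=G(g)$ on all of $\calG$ by linearity.

Now use \eqref{eq:dominated} with the bounded functions
$u_j=\max\{-j,\min\{\log\rho,j\}\}$. Since $e^{u_j}\to\rho$ and
$e^{u_j}\le1+\rho$, we have $\kappa(u_j)\to0$. Also
$G(u_j)\to G(\log\rho)$, by monotone convergence for the positive and
negative parts; the negative part of $\log\rho$ has $G$-integral at most
$1/e$. Thus $\re(G\mid\tilde F)\le b$.
\end{proof}

\subsection{Laplace principle lower bound}
Let $h$ be upper semicontinuous. Take $G\in\Gamma$ with
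$\re(G\mid\tilde F)<\infty$ and density $\rho$, and let $\E_G$ denote
expectation when the $\tilde X_k$ are independent with distribution $G$.
Changing measure on the event $\{\prod_{k\le n}\rho(\tilde X_k)>0\}$, and
then using Jensen's inequality, we get
\begin{align*}
 \frac1n\log\Et\bigl[e^{-nh(\edfis_n^{wf})}\bigr]
 &\ge\frac1n\log\E_G\Bigl[e^{-nh(\edfis_n^{wf})}
      \prod_{k=1}^n\rho(\tilde X_k)^{-1}\Bigr]\\
 &\ge-\E_G\bigl[h(\edfis_n^{wf})\bigr]-\re(G\mid\tilde F).
\end{align*}
For $\epsilon>0$ we have $h<h(\Psi(G))+\epsilon$ on a neighborhood of
$\Psi(G)$ of the form
\[
 \{\nu:|\nu(g_i)-G(g_iwf)|<\delta,\ i=1,\dots,r\},
\]
with $g_1,\dots,g_r$ bounded and measurable. By the weak law of large
numbers for the $G$-integrable functions $g_iwf$, the probability under $G$
that $\edfis_n^{wf}$ lies in this neighborhood tends to one. As $h$ is
bounded, $\limsup_n\E_G[h(\edfis_n^{wf})]\le h(\Psi(G))$. Optimizing over
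$G$ and using \eqref{eq:m} proves (a).

\subsection{Laplace principle upper bound}

\begin{lemma}\label{lem:finite}
Let $h$ be bounded and lower semicontinuous, and let $c<m$. There is a
non-empty finite set $S\subset\calG$ such that
\begin{equation}\label{eq:finite}
 h(\Psi(G))+\max_{g\in S}\{G(g)-\kappa(g)\}>c
 \qquad\text{for every }G\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each non-empty finite $S\subset\calG$ there is
$G_S\in\Gamma$ with
\[
 h(\Psi(G_S))+G_S(g)-\kappa(g)\le c,\qquad g\in S .
\]
Direct the sets $S$ by inclusion. The space
$[\inf h,\sup h]\times[-\infty,\infty]^{\calG}$ is compact by Tychonoff's
theorem. Hence, along a subnet, $h(\Psi(G_S))\to y\in\R$ and
$G_S(g)\to\ell(g)\in[-\infty,\infty]$ for all $g\in\calG$. Each $g$
eventually belongs to $S$, so
\[
 \ell(g)\le\kappa(g)+c-y,\qquad g\in\calG .
\]
Since $\ell(g)=-\ell(-g)$, the limits are finite. Like each $G_S$, the
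functional $\ell$ is then linear and positive, with $\ell(1)=1$. By Lemma
\ref{lem:rep} it is integration against some $G\in\Gamma$ with
$\re(G\mid\tilde F)\le c-y$. By \eqref{eq:Psi}, $\Psi(G_S)\to\Psi(G)$ in
the $\tau$-topology along the subnet, so $h(\Psi(G))\le y$. Adding the last
two inequalities and using \eqref{eq:m} gives $m\le c$, a contradiction.
\end{proof}

Taking $G=\edfis_n$ in \eqref{eq:finite} gives, for every $n$ and every
sample,
\[
 e^{-nh(\edfis_n^{wf})}\le e^{-nc}\sum_{g\in S}
 e^{n(\edfis_n(g)-\kappa(g))}.
\]
By \eqref{eq:mean-one} the right side has expectation $|S|e^{-nc}$. This
proves (b) with $N=|S|$. For continuous $h$, letting $c\uparrow m$ and
combining with (a) gives \eqref{eq:Laplace}. The proof of Theorem
\ref{thm:Laplace} is complete. \qed

\medskip
Compactness of the level sets of $I$ was not needed above. It is a further
consequence of Lemma \ref{lem:rep}, and the following statement includes
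\cite[Proposition 5.10]{HN}.

\begin{proposition}\label{prop:level}
Under \eqref{eq:moments}, the set $\{I\le b\}$ is $\tau$-compact for every
$b\in[0,\infty)$. If $\calB$ is countably generated, as it is for a Polish
space, this set is also sequentially compact.
\end{proposition}

\begin{proof}
Let $K_b=\{G\in\Gamma:\re(G\mid\tilde F)\le b\}$. If $G\in K_b$ has density
$\rho$, then Jensen's inequality gives
$\kappa(g)\ge\log G(e^g/\rho)\ge G(g)-b$ for $g\in\calG$. Therefore
$G\mapsto(G(g))_{g\in\calG}$ identifies $K_b$ with the set of functionals
in Lemma \ref{lem:rep}. That set is closed in the compact product
$\prod_{g\in\calG}[-\kappa(-g)-b,\kappa(g)+b]$, and $\Psi$ is continuous on
it by \eqref{eq:Psi}. So $\Psi(K_b)$ is compact. Since $\M$ is Hausdorff,
$\{I\le b\}=\bigcap_{b'>b}\Psi(K_{b'})$ is compact too.

If a countable algebra $\{A_j\}$ generates $\calB$, then
$\nu\mapsto(\nu(A_j))_j$ is a continuous injection of $\M$ into
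$\R^{\mathbb N}$. Every compact subset of $\M$ is then metrizable, and
hence sequentially compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Csiszar}
I.~Csisz\'ar,
\emph{A simple proof of Sanov's theorem},
Bull. Braz. Math. Soc. \textbf{37} (2006), 453--459.

\bibitem{deAcosta85}
A.~de Acosta,
\emph{Upper bounds for large deviations of dependent random vectors},
Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 551--565.

\bibitem{deAcosta94}
A.~de Acosta,
\emph{On large deviations of empirical measures in the $\tau$-topology},
J. Appl. Probab. \textbf{31A} (1994), 41--47.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni,
\emph{Large Deviations Techniques and Applications},
2nd ed., Springer, New York, 1998.

\bibitem{DE}
P.~Dupuis and R.~S. Ellis,
\emph{A Weak Convergence Approach to the Theory of Large Deviations},
Wiley, New York, 1997.

\bibitem{ES98}
P.~Eichelsbacher and U.~Schmock,
\emph{Exponential approximations in completely regular topological spaces
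and extensions of Sanov's theorem},
Stochastic Process. Appl. \textbf{77} (1998), no.~2.

\bibitem{ES02}
P.~Eichelsbacher and U.~Schmock,
\emph{Large deviations of $U$-empirical measures in strong topologies and
applications},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{38} (2002), 779--797.

\bibitem{GOR}
P.~Groeneboom, J.~Oosterhoff and F.~H. Ruymgaart,
\emph{Large deviation theorems for empirical probability measures},
Ann. Probab. \textbf{7} (1979), 553--586.

\bibitem{HN}
H.~Hult and P.~Nyquist,
\emph{Large deviations for weighted empirical measures arising in
importance sampling},
Stochastic Process. Appl. \textbf{126} (2016), 138--170.
Statement numbers refer to arXiv:1210.2251, version dated August 29, 2014.

\bibitem{KL}
C.~Kipnis and C.~Landim,
\emph{Scaling Limits of Interacting Particle Systems},
Springer, Berlin, 1999.

\bibitem{LN}
C.~L\'eonard and J.~Najim,
\emph{An extension of Sanov's theorem: application to the Gibbs
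conditioning principle},
Bernoulli \textbf{8} (2002), 721--743.

\bibitem{Schied}
A.~Schied,
\emph{Cram\'er's condition and Sanov's theorem},
Statist. Probab. Lett. \textbf{39} (1998), 55--60.

\end{thebibliography}

\end{document}
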